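\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\ee}{\mathbf e}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Fattening without the Multiplicity One Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilmanen and White showed that, for every $g\ge3$, some closed embedded surface of
genus $g$ flows by mean curvature into a single singular point modeled on a two-ended
shrinker of genus $g-1$. Their shrinkers tend to a double plane as $g\to\infty$, and their
surfaces fatten when $g$ is large. We give a short proof of these statements that does not use the
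multiplicity one theorem. It starts from explicit surfaces whose relevant Gaussian areas are
less than $2$.

\smallskip\noindent\textbf{Keywords.} Level set flow, fattening, shrinkers, entropy.
\end{abstract}

\maketitle

\section{Introduction}

Evans and Spruck~\cite{ES} conjectured that the level set flow of a smooth, closed,
embedded hypersurface never acquires an interior. Counterexamples in $\RR^3$ were
announced in~\cite{W02} and constructed by Ilmanen and White in~\cite{IW}. We give a
simpler proof of the main theorem of~\cite{IW}:

\begin{theorem}\label{main}
\begin{enumerate}[\upshape(i)]
\item For every integer $g\ge3$, there is a closed, connected, smoothly embedded surface
$M_g\subset\RR^3$ of genus $g$ whose mean curvature flow has just one singular point at its
first singular time. The tangent flow there is generated by a multiplicity one shrinker
$\Sigma_g$ of genus $g-1$ with two ends.
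\item The $\Sigma_g$ converge to a plane of multiplicity $2$ as $g\to\infty$, as varifolds and
locally in Hausdorff distance.
\item If $g$ is large, then the level set flow of $M_g$ has nonempty interior at all times slightly
later than the first singular time.
\end{enumerate}
\end{theorem}

The proof also shows that every $\Sigma_g$ has entropy less than $2$. Part~(i) is proved
in \S\ref{wheels}--\S\ref{existence}, part~(ii) in \S\ref{limit}, and part~(iii) in \S\ref{fat}.

The outline of the proof of~(i) is taken from~\cite{IW}. That paper introduced the surfaces called
$g$-wheels, the continuity argument between two kinds of neckpinch, and the use made here of
Angenent's torus and of Brendle's theorem. It relies throughout on the multiplicity one theorem of
Bamler and Kleiner~\cite{BK}. (See~\cite{M1} for a recent second proof at the first singular time.)
Our main new ingredient is an explicit family of initial surfaces for which higher multiplicity is
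excluded by Huisken's monotonicity formula alone. The same bound reduces~(ii) to the equality
case of that formula, so the Plateau problem, the laminations, and the area blow-up theory used
in~\cite{IW} are not needed. We also replace the Hopf lemma for singular flows by a local
gradient estimate in the style of~\cite{EH}, and the compactness argument for~(iii) by explicit
barriers. No result of~\cite{IW} is assumed.

Shrinkers of this type were found numerically by Chopp~\cite{Ch}, and their fattening was
studied in~\cite{ACI}. Ketover~\cite{Ket} constructed such shrinkers by min-max, and obtained two ends
for large genus. The idea of keeping their Gaussian area below $2$ appears there, with different
surfaces and partly numerical estimates. Together with~\cite{LZ} and~\cite{CDS}, his theorem
also yields closed surfaces that fatten. For other constructions of related shrinkers, see~\cite{HMW}
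(by flow, using~\cite{BK}) and~\cite{SZ} (by gluing, for large genus). We do not know whether our
shrinkers coincide with those of~\cite{IW} or~\cite{Ket}.

\section{Overview}

Fix $g\ge3$. We write points of $\RR^3$ as $x=(\zeta,z)$, where $\zeta=re^{i\theta}$, and we identify
the plane $\{z=0\}$ with $\CC$. An {\bf even} or {\bf odd ray} is an open ray in $\CC$ on which
$\theta$ is an even or odd multiple of $\pi/g$. If $M$ is a closed surface, then $K$ is the compact region
it bounds and $\nu$ is the outward unit normal. The mean curvature flow of $M$ is $M(t)=\partial K(t)$,
$0\le t<T$, where $T$ is the first singular time. A point $p$ is {\bf singular} if the curvature is unbounded
near $(p,T)$. We let
\[
F_{p,t}(M)=\frac1{4\pi t}\int_M e^{-|x-p|^2/4t},\qquad F=F_{0,1}.
\]

\begin{definition}[cf.~\cite{IW}]
A smooth, closed, connected, embedded surface $M$ is a {\bf $g$-wheel} if:
\begin{enumerate}[(W1)]
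\item It is symmetric about $\CC$ and about the vertical planes through the even and odd rays.
\item $\nu\cdot\ee_3>0$ where $z>0$, and $\nu\cdot\partial_\theta<0$ where $0<\theta<\pi/g$.
\item $M\cap\CC$ consists of $g+1$ curves: the {\bf rim}, which surrounds the others, and one
{\bf hole curve} in each open sector between consecutive odd rays.
\end{enumerate}
The open disks in $\CC$ bounded by the hole curves are the {\bf holes}.
\end{definition}

Our initial surfaces are obtained by truncating and smoothing the boundaries of the regions
\begin{equation}\label{N}
N_\lambda=\{|Q(\zeta)|\ge a,\ |z|\le f(\zeta)\},\qquad
Q=\zeta^g-1,\qquad f=\lambda a\,\bigl(|Q|/a\bigr)^{3/(2g)},
\end{equation}
where $a>0$ is small. There are $g$ nearly round holes of radius about $a/g$, and their walls are
vertical, with height $h=\lambda a$ above $\CC$. For large $\lambda$ the holes close up, which
gives singular points on the even rays. For small $\lambda$ they expand until the spokes between them
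break, which gives singular points on the odd rays. For some intermediate $\lambda$, the origin is singular.

The exponent $3/(2g)$ makes $f$ grow like $r^{3/2}$. Superlinear growth leaves room for an
Angenent torus around all the holes, which bounds $T$. Subquadratic growth keeps the Gaussian
area below $2$.

\section{Standard Facts}\label{facts}

We use the following results. A {\bf weak shrinker} is an integral varifold with $H=-x^\perp/2$ and
$F<\infty$.

\begin{enumerate}[(F1)]
\item \emph{Monotonicity} \cite{Hui,Ilm,CM,W05}. The quantity $F_{p,T-t}(M(t))$ decreases to a limit
$\Theta(p)$ as $t\uparrow T$. Every sequence $t_i\uparrow T$ has a subsequence along which
$(T-t_i)^{-1/2}(M(t_i)-p)$ converges weakly to a weak shrinker $\Sigma$, called a {\bf shrinker at~$p$}.
It satisfies $F_{x,s}(\Sigma)\le F(\Sigma)=\Theta(p)$ for all $x$ and $s$. There is an $\eps_0\in(0,1)$ such
that $\Theta(p)\ge1+\eps_0$ at every singular point.

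\item \emph{Density less than $2$.} Let $\Sigma$ be a shrinker at $p$, or a varifold limit of smooth, properly
embedded shrinkers. If $\Sigma$ has density less than $2$ everywhere, then it is smooth and embedded with
multiplicity one, and the convergence to it is smooth.

Indeed, the link of a tangent cone to $\Sigma$ is a finite geodesic network~\cite{AA}, and it has even
valence at each vertex by~\cite[Theorem~1.1 and \S4]{W09}. The density bound makes it a single great
circle, so the regularity theorems~\cite{All,W05} apply. In particular, if $1+\eps_0\le\Theta(p)<2$, then
the shrinkers at $p$ are not flat, and $p$ is singular.

\item \emph{Smooth shrinkers} \cite{CM,Bre}. On a smooth, properly embedded shrinker, the operator
$\LL=\Delta-\frac12x\cdot\nabla$ satisfies
\[
\LL z=-z/2,\qquad \LL|x|^2=4-|x|^2,\qquad \LL(\nu\cdot\ee_3)=-|A|^2\,\nu\cdot\ee_3 .
\]
Each component has $F\ge1$, and it meets $\CC$ because $\int ze^{-|x|^2/4}=0$ on it. By Brendle's theorem,
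a connected example of genus $0$ is a plane, a round sphere, or a round cylinder of radius $\sqrt2$,
centered at the origin.

\item \emph{Interior estimate} \cite[Theorem~3.1]{EH}. If $\nu\cdot\ee\ge c>0$ near $(p,T)$ for a fixed
vector $\ee$, then $p$ is not singular.

\item \emph{Angenent's torus} \cite{Ang}. There is an embedded torus of revolution that shrinks
homothetically to its center. Let $A_0$ be the copy with center $0$ and vertical axis that lies at distance $2$
from the axis.

\item \emph{Level set flow} \cite{CGG,ES,BSS}. Let $u$ be the viscosity solution of the level set equation
whose initial value is a truncated signed distance to $M$, positive inside. Then $u$ is continuous, and
the level set flow of $M$ is $\{u(\cdot,t)=0\}$. For $t<T$ this set is $M(t)$, and $\{u(\cdot,t)\ge0\}=K(t)$.
If $u(\cdot,t_0)$ has a strict sign on a closed ball of radius $R$, then $u$ keeps that sign at the center for
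$0\le t-t_0<R^2/4$.

The indicator function of $Z=\{u\ge\eta\}$ or $Z=\{u\le\eta\}$ is a viscosity subsolution. That is, if $\phi$ is
smooth and $\phi|_{Z\cap\{t\le t_1\}}$ has a local maximum at a point with $t=t_1>0$, then at that point
\begin{equation}\label{visc}
(\partial_t-\Delta_\Pi)\phi\ge0\quad\text{for some $2$-plane $\Pi\perp\nabla\phi$},
\end{equation}
where $\Delta_\Pi\phi$ is the trace of $D^2\phi$ on $\Pi$.
\end{enumerate}

\section{$g$-Wheels}\label{wheels}

\begin{lemma}\label{shape}
Let $M$ be a $g$-wheel, and let $R$ be the maximum of $r$ on its hole curves.
\begin{enumerate}[\upshape(1)]
\item $M$ has genus $g$. The origin lies in $K$, and so does each odd ray until it meets the rim. Each even ray
crosses the hole curves exactly twice, and lies outside $K$ between the crossings.
\item $M\cap\{r<R\}$ has genus $0$.
\item If an open ball $B$ misses the rim, and its $g$ images under rotation by multiples of $2\pi/g$ are disjoint,
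then $M\cap B$ has genus $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (W2), a vertical line traversed upward in $\{z>0\}$ can leave $K$ but cannot enter it. Thus
$M\cap\{z>0\}$ is a graph over the interior of $\Omega=K\cap\CC$, and $M$ is the double of $\Omega$.
By (W3), $\Omega$ is a disk with the $g$ holes removed. A simple closed curve that is symmetric about a line
meets that line exactly twice. This proves~(1).

Where $r=R$ on a hole curve, $\nu$ is radial, so by (W2) that point is on an even ray. Continue the $g$ even rays
from $r=R$ to the rim. These segments do not disconnect $\Omega$. Their doubles are therefore $g$ disjoint
closed curves in $M\cap\{r\ge R\}$ that do not disconnect $M$, which proves~(2).

For~(3) we use the count in~\cite{IW}. Removing the rim leaves a surface of genus $g-1$, and that surface contains $g$
disjoint copies of $M\cap B$.
\end{proof}

\begin{theorem}\label{where}
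If $M$ is a $g$-wheel, then so is $M(t)$ for all $t<T$. Each singular point is the origin or lies on an even or odd ray.
\end{theorem}

\begin{proof}
The flow is an isotopy that commutes with the reflections, so it preserves (W1) and (W3). For any Killing field $V$, the
function $w=\nu\cdot V$ satisfies $(\partial_t-\Delta)w=|A|^2w$. For $V=\ee_3$ and $V=-\partial_\theta$, it vanishes on the
boundary of the corresponding region in (W2). Thus (W2) persists by the maximum principle.

Let $p$ be a point other than those listed. Then, for one of $V=\pm\ee_3,\pm\partial_\theta$, we have $w>0$ in a small ball
$\overline B(p,\delta)$ for all $t<T$. Put $t_0=T-\delta^2/8$ and
\[
\phi=\delta^2-|x-p|^2-4(t-t_0).
\]
Then $(\partial_t-\Delta)\phi=0$ on $M(t)$, and $\phi\le0$ on $\partial B(p,\delta)$ for $t\ge t_0$. Choose $c>0$ so that $w\ge c\phi$
in the ball at time $t_0$. By the maximum principle, this remains true for $t_0\le t<T$. Hence $w\ge c\delta^2/4$ in
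$B(p,\delta/2)$, and so $\nu\cdot V(p)\ge c\delta^2/8$ in a smaller ball. By (F4), $p$ is not singular.
\end{proof}

\section{Gaussian Area}\label{area}

For $p\in\CC$ and $t>0$, let $\gamma$ be the probability measure on $\CC$ with density
$\rho=(4\pi t)^{-1}e^{-|\zeta-p|^2/4t}$. The first lemma below controls the graphs $z=\pm f$ in~\eqref{N},
and the second controls the walls.

\begin{lemma}\label{green}
Let $G=\frac1g\log|Q|$. For each regular value $c$ of $G$,
\[
\int_{\{G=c\}}|\nabla G|\,\rho\,ds\le\frac{\gamma(G>c)}{2t}.
\]
\end{lemma}

\begin{proof}
Let $E=\{G\le c\}$. Since $G-c$ is the Green function of $\CC\setminus E$ with pole at $\infty$, the measure
$\omega=|\nabla G|\,ds/2\pi$ on $\partial E$ is harmonic measure. That is, it is the distribution of the point where Brownian
motion from $\infty$ first meets $E$. Let $D_R$ be the open disk with center $p$ and radius $R$. The motion first meets
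$\partial D_R$ at a uniformly distributed point. If it first meets $E$ inside $D_R$, then that point is not in $E$. Thus
\[
2\pi R\,\omega(D_R)\le\operatorname{length}(\partial D_R\setminus E).
\]
Let $\rho(R)$ be the value of $\rho$ on $\partial D_R$. Multiply by $\rho(R)/2t$ and integrate over $R>0$. The right side becomes
$\gamma(G>c)/2t$. Since $\rho'(R)=-R\rho(R)/2t$, the left side becomes $2\pi\int\rho\,d\omega$.
\end{proof}

\begin{lemma}\label{disk}
Let $t=1$, and let $D$ be a disk or a half-plane. If $m=1-\gamma(D)$ and $P=\int_{\partial D}\rho\,ds$, then $P^2\le m(1-m)$.
\end{lemma}

\begin{proof}
Half-planes are limits of disks, so let $D$ be a disk of radius $2\sqrt y$ whose center is at distance $2\sqrt\kappa$ from $p$.
Let $X$ and $Y$ be independent Poisson variables with means $y$ and $\kappa$. Integrating $\rho$ over $\partial D$ gives
\[
\frac{\partial}{\partial y}\gamma(D)=\frac{P}{\sqrt y}
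=e^{-y-\kappa}\sum_{n\ge0}\frac{(y\kappa)^n}{(n!)^2}=\Pr(X=Y)=\frac{\partial}{\partial y}\Pr(X>Y).
\]
This yields the classical identity $\gamma(D)=\Pr(X>Y)$. Now argue as for the Cram\'er--Rao inequality. The last derivative equals
$y^{-1}\operatorname{Cov}(\mathbf 1_{X>Y},X)$, and the two variables have variances $m(1-m)$ and $y$. By Cauchy--Schwarz,
$P/\sqrt y\le\sqrt{m(1-m)/y}$.
\end{proof}

\begin{theorem}\label{two}
Fix $0<\lambda_0<\lambda_1$. If $a$ is sufficiently small, then $F_{p,t}(\partial N_\lambda)<2$ for all $p\in\CC$, $t>0$, and
$\lambda\in[\lambda_0,\lambda_1]$.
\end{theorem}

\begin{proof}
Recall that $h=\lambda a$, so that $\{|Q|>a\}=\{f>h\}$. Put
\begin{gather*}
m=\gamma(f>h),\qquad P=\int_{\{f=h\}}\rho\,ds,\qquad I=\int_0^he^{-z^2/4t}\,dz,\\
J=\int_{\{f>h\}}\bigl(e^{-h^2/4t}-e^{-f^2/4t}\bigr)\,d\gamma
 =\int_h^\infty\frac z{2t}\,e^{-z^2/4t}\,\gamma(f>z)\,dz .
\end{gather*}
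Since $|\nabla f|=\frac32f|\nabla G|$, the coarea formula and Lemma~\ref{green} give
\[
\int_{\{f>h\}}e^{-f^2/4t}|\nabla f|^2\,d\gamma\le\tfrac32J.
\]
Using $\sqrt{1+s}\le1+s/2$, we conclude that
\begin{equation}\label{key}
\tfrac12F_{p,t}(\partial N_\lambda)
=\int_{\{f>h\}}e^{-f^2/4t}\sqrt{1+|\nabla f|^2}\,d\gamma+PI
\le me^{-h^2/4t}-\tfrac14J+PI .
\end{equation}
Suppose the theorem fails along a sequence of $(a,\lambda,p,t)$ with $a\to0$. After passing to a subsequence, we are in one of two cases.

{\bf Case 1}: $t/a^2\to\infty$. The curves $\{f=h\}$ have length $O(a)$, so $PI\le Ca^2/t$ for a constant $C$. Fix $k>1$.
The set $\{f\le kh\}$ has area $O(a^2)$, so $\gamma(f>kh)\to1$. Thus
\[
J\ge\bigl(e^{-h^2/4t}-e^{-k^2h^2/4t}\bigr)\gamma(f>kh)\ge(1-o(1))\,(k^2-1)\frac{\lambda_0^2a^2}{4t}.
\]
If $k$ was chosen large enough, then eventually $J/4>PI$, so the right side of~\eqref{key} is less than $1$. This is a contradiction.

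{\bf Case 2}: $t/a^2$ is bounded. Translate and dilate so that $p=0$ and $t=1$. The holes are asymptotically round, their radii are
bounded below, and the ratio of their separation to their radius tends to infinity. So, subsequentially, their union converges
smoothly to a disk, a half-plane, $\emptyset$, or $\CC$, and $h$ converges in $(0,\infty]$. The numbers $m$, $P$, and $I$ converge as well.
By Lemma~\ref{disk}, their limits satisfy
\[
PI\le\sqrt{m(1-m)}\;I\le1-m+mI^2/4 .
\]
If $m=0$, then $P=0$, whereas~\eqref{key} gives $1\le me^{-h^2/4}+PI$ in the limit. So $m>0$, and the two inequalities give
$I^2\ge4(1-e^{-h^2/4})$. But the opposite strict inequality holds for all $h\in(0,\infty]$, because the two sides vanish at $h=0$ and
have derivatives $2Ie^{-h^2/4}<2he^{-h^2/4}$.
\end{proof}

\section{Barriers}\label{barriers}

We say that a torus with center in $\CC$ and vertical axis {\bf surrounds} a hole if the hole curve lies in the component of
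$\CC$ minus the torus that contains the center.

\begin{lemma}\label{torus}
Let $M$ be a $g$-wheel, let $t_0<T$, and let $A$ be an Angenent torus with lifetime $\tau$ that is disjoint from $M(t_0)$. Suppose that either
\begin{enumerate}[\upshape(a)]
\item $A$ surrounds a hole of $M(t_0)$, or
\item $A$ lies outside $K(t_0)$, and its center lies in $K(t)$ for all $t<T$.
\end{enumerate}
Then $T\le t_0+\tau$. In case {\upshape(a)}, the hole stays in the convex hull of $A$.
\end{lemma}

\begin{proof}
Flow $A$ from time $t_0$. While both flows exist, $\dist(A(t),M(t))$ is positive and nondecreasing. In case~(a), $A(t)$ continues to surround
the hole, and in case~(b), it stays outside $K(t)$. In both cases $M(t)$ meets the convex hull of $A(t)$. The diameter of that hull tends to $0$ as
$t\to t_0+\tau$, so $T\le t_0+\tau$.
\end{proof}

The next lemma says that a hole in a flat enough region expands. It is an explicit form of the ``popping'' argument of~\cite{W00,IW}; compare
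the expanders in~\cite{ACI} and the hyperboloid barriers in~\cite{Eck}.

\begin{lemma}\label{pop}
Let $Z(t)=\{u(\cdot,t_0+t)\ge\eta\}$, where $u$ is as in {\upshape(F6)} and $\eta\ge0$. Suppose that $0\notin Z(0)$, and that $|z|\le r/100$ on
$Z(0)\cap\overline B(0,\delta)$. Then $Z(t)$ misses $B(0,\sqrt t)$ for $0<t\le(\delta/300)^2$.
\end{lemma}

\begin{proof}
By scaling, take $\delta=1$. Put $\eps=1/100$ and $w=|x|^2+9t$, and consider
\[
\phi_1=z^2-\eps^2(r^2+5t)-w^2,\qquad \phi_2=3z^2+t-r^2 .
\]
For every $2$-plane $\Pi$, we have $\Delta_\Pi z^2=2|\ee_3^\Pi|^2$, $\Delta_\Pi r^2\le4$, and
$(\partial_t-\Delta_\Pi)w^2\ge10w-8|x|^2\ge0$. Here $\ee_3^\Pi$ is the projection of $\ee_3$ to $\Pi$. Thus
$(\partial_t-\Delta_\Pi)\phi_1<0$. Also, $\phi_1<0$ on $Z(0)$. Since the $Z(t)$ are compact, \eqref{visc} shows that $\phi_1<0$ on every $Z(t)$.

Now restrict to $|x|\le\eps$ and $t\le\eps^2/9$. There $w^2\le2\eps^2w$, so $\phi_1<0$ gives
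\begin{equation}\label{slab}
z^2\le25\eps^2(r^2+t)\quad\text{on $Z(t)$}.
\end{equation}
Hence $\phi_2=4z^2+t-|x|^2$ is negative on $Z(t)\cap\{|x|=\eps\}$. It is also negative on $Z(0)\cap\{|x|\le\eps\}$. Suppose it vanishes on $Z(t)$ at a
first time $t$. At that point $r^2\ge t>0$, so $z^2\le r^2/200$ by~\eqref{slab}. For $\Pi=(\nabla\phi_2)^\perp$, we get
$|\ee_3^\Pi|^2=r^2/(r^2+9z^2)>5/6$. Therefore
\[
(\partial_t-\Delta_\Pi)\phi_2\le5-6|\ee_3^\Pi|^2<0,
\]
contrary to~\eqref{visc}. Thus $r^2>t$ on $Z(t)\cap\{|x|\le\eps\}$.
\end{proof}

\section{Good $g$-Wheels}\label{good}

\begin{definition}
A $g$-wheel is {\bf good} if its flow has the following properties.
\begin{enumerate}[(G1)]
\item $\Theta(p)<2$ for every $p\in\CC$.
\item For some $\ell>0$, the annulus $\{\ell\le|\zeta|\le5\ell\}\subset\CC$ separates the holes from the rim, its distance to $M(t)$ has a positive
lower bound for $t<T$, and all singular points have $|p|<\ell$.
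\end{enumerate}
A good $g$-wheel is {\bf critical} if the origin is singular.
\end{definition}

In this section $M$ is a good $g$-wheel. Let $p$ be singular, and let $\Sigma$ be a shrinker at $p$ obtained along $t_i\uparrow T$. By Theorem~\ref{where},
$p\in\CC$. By (F1)--(F3), $\Sigma$ is smooth, connected, and not flat, and the convergence is smooth with multiplicity one. The rescaled regions
$K(t_i)$ converge to a region $K_\Sigma$ bounded by $\Sigma$. Now $\Sigma$ meets $\CC$, and by symmetry it does so orthogonally. Since the rim stays
away from $p$, the set $\Sigma\cap\CC$ is a limit of rescaled hole curves. This applies to a subsequence of any sequence $t_i\uparrow T$, so
\begin{equation}\label{near}
\text{the distance from $p$ to the hole curves of $M(t)$ tends to $0$ as $t\uparrow T$.}
\end{equation}

\begin{lemma}\label{necks}
If $p$ is on an odd ray, then $K_\Sigma$ is a solid cylinder with axis parallel to that ray. If $p$ is on an even ray, then $\Sigma$ is a vertical cylinder,
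a hole curve of $M(t_i)$ converges to $p$, and all singular points are on even rays.
\end{lemma}

\begin{proof}
By Lemma~\ref{shape}(3), $\Sigma$ has genus $0$. It is not a sphere, since $M(t)$ is connected and the rim stays away from $p$. So it is a cylinder, by (F3).

If $p$ is on an odd ray, then $K_\Sigma$ contains the line through $0$ parallel to the ray. That line does not cross $\Sigma$, so it is the axis.

Suppose $p$ is on the even ray $\theta=0$. By symmetry, the axis of $\Sigma$ is a coordinate axis. If it is horizontal, then $K_\Sigma$ is the solid cylinder, because
$\nu\cdot\ee_3\ge0$ where $z>0$. The axis cannot be parallel to $\ee_1$, since (W2) gives $\nu\cdot\ee_2\le0$ on $\Sigma\cap\{x\cdot\ee_2>0\}$. It cannot be parallel to
$\ee_2$, since the ray would then cross $M(t_i)$ twice near $p$ and lie in $K(t_i)$ between the crossings, contrary to Lemma~\ref{shape}(1). Hence it is vertical, and
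the circle $\Sigma\cap\CC$ is the limit of an entire rescaled hole curve. By~\eqref{near} and symmetry, the singular points are the $g$ rotated copies of $p$.
\end{proof}

\begin{theorem}\label{critical}
If $M$ is critical, then the holes shrink to the origin, and there is no other singular point. The shrinker $\Sigma$ at the origin is unique, has genus $g-1$, and has
two ends. The set $\Sigma\cap\CC$ consists of $g$ closed curves, each in a closed sector of angle $2\pi/g$, and $K_\Sigma$ is the region between the graphs of
$\pm v$ for a function $v\ge0$ on $K_\Sigma\cap\CC$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be any shrinker at $0$. The region $K_\Sigma$ contains all the odd rays. As $g\ge3$, a sphere or a cylinder would be crossed by one of them. Thus $\Sigma$ has
positive genus, by (F3).

Let $R(t)$ be the maximum of $r$ on the hole curves of $M(t)$. If $R(t_i)/\sqrt{T-t_i}\to\infty$ for some $t_i\uparrow T$, then Lemma~\ref{shape}(2) produces a
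shrinker of genus $0$ at the origin. So $R(t)=O(\sqrt{T-t})$. By~\eqref{near}, $0$ is the only singular point. Moreover, $\Sigma\cap\CC$ is the smooth limit of all $g$
rescaled hole curves, and $\Omega=K_\Sigma\cap\CC$ is the plane with $g$ disjoint disks removed.

On $\Sigma^+=\Sigma\cap\{z>0\}$, the function $w=\nu\cdot\ee_3$ is nonnegative and $\LL w\le0$. If $w$ vanished at a point of $\Sigma^+$, then it would vanish on all of
$\Sigma$ by the strong maximum principle and analyticity. Then $\Sigma$ would be the product of a curve and a line, and so would have genus $0$. Thus $w>0$ on $\Sigma^+$.

Choose $b>2$ with $\Sigma\cap\CC\subset B(0,b)$, and let $\delta>0$. On $\Sigma^+\cap\{|x|\ge b\}$, the function $w+\delta|x|^2$ is proper and satisfies
$\LL(w+\delta|x|^2)<0$. So it attains its minimum on the compact set $\Sigma^+\cap\{|x|=b\}$. Letting $\delta\to0$, we see that
\begin{equation}\label{lip}
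w\ge c>0\quad\text{on $\Sigma^+\cap\{|x|\ge b\}$}.
\end{equation}
Since $w>0$, the surface $\Sigma^+$ is the graph of a function $v$ over an open subset $U$ of $\operatorname{int}\Omega$, and $v\to\infty$ at any point of
$\partial U\cap\operatorname{int}\Omega$. By~\eqref{lip}, $|\nabla v|$ is bounded where $v\ge b$, so there is no such point. Thus $U=\operatorname{int}\Omega$, and $\Sigma$ is
the double of $\Omega$. It therefore has genus $g-1$ and two ends.

Finally, away from the origin and for $t<0$ close to $0$, the flow $\sqrt{-t}\,\Sigma^+$ is a positive graph with bounded gradient. It extends smoothly to $t=0$
by~\cite{EH}, and it remains positive by the strong maximum principle. Thus $\Sigma$ is smoothly asymptotic to a cone that is embedded away from its vertex. A multiplicity
one tangent flow with that property is unique~\cite[Theorem~1.1]{CS}.
\end{proof}

The uniqueness is not used below.

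\section{Existence}\label{existence}

\begin{lemma}\label{family}
There is a smooth family $M_\lambda$, $\lambda_0\le\lambda\le\lambda_1$, of good $g$-wheels, all with the same $\ell$, such that $M_{\lambda_0}$ has no singular point on an even ray
and $M_{\lambda_1}$ has none on an odd ray.
\end{lemma}

\begin{proof}
We choose $\lambda_0$, $\lambda_1$, $a$, $\ell$, and a smoothing parameter $n$, in that order.

{\bf The parameters $\lambda_0$, $\lambda_1$, and $a$.} On $N_\lambda$ we have $f\le\lambda|Q|$. So we can choose $\lambda_0>0$, independently of $a$, such that
\begin{equation}\label{flat0}
|z|\le|\zeta-1|/100\quad\text{on $N_{\lambda_0}\cap\{|\zeta-1|\le600\}$}.
\end{equation}
Choose $\lambda_1>\lambda_0$ larger than $\max_{A_0}|z|$. Take $a$ small enough that Theorem~\ref{two} holds, and that the torus $A_1=\ee_1+aA_0$ lies in the interior of
$N_{\lambda_1}$, surrounds the hole at $\zeta=1$, and has convex hull in $\{|\theta|<\pi/g\}$. Since $f$ grows like $r^{3/2}$, a large dilate $A_2$ of $A_0$ lies in the interior of
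every $N_\lambda$ and surrounds all the holes. Let $T_2$ be its lifetime.

{\bf Truncation.} Let $p\in\CC$ and $0<t\le T_2$. Uniformly in the other variables, $F_{p,t}(\partial N_\lambda)$ tends to $0$ as $|p|\to\infty$, and it is at most $1+o(1)$ as $t\to0$,
because $\partial N_\lambda$ is smooth near $\CC$. By Theorem~\ref{two} and continuity, its supremum is less than $2$. As $\ell\to\infty$, the Gaussian area $F_{p,t}$ of the sphere
$\partial B(0,6\ell)$ is at most $1+o(1)$ for all $p$, and it is $o(1)$ for $|p|\le\ell$. So, for large $\ell$, the boundary $S$ of $N'_\lambda=N_\lambda\cap\overline B(0,6\ell)$ satisfies
\begin{equation}\label{bounds}
\sup F_{p,t}(S)<2,\qquad\sup_{|p|\ge\ell}F_{p,t}(S)<1+\eps_0 .
\end{equation}
The suprema are over $p\in\CC$, $t\le T_2$, and $\lambda$. We also take $\ell$ so large that $\ell^2>16T_2$, that the sphere is transverse to the graphs of $\pm f$, and that the interior of
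$N'_\lambda$ contains $A_2$ and all the closed balls of radius $\ell/2$ centered on $\{\ell\le|\zeta|\le5\ell\}\subset\CC$.

{\bf Smoothing.} Let $M_\lambda$ be the boundary of
\[
K_\lambda=\bigl\{e^{n(z^2-f^2)}+e^{n(a-|Q|)}+e^{n(|x|^2-36\ell^2)}\le1\bigr\}\subset N'_\lambda .
\]
The faces of $N'_\lambda$ meet transversally, along edges disjoint from $\CC$. So, for large $n$, the $M_\lambda$ form a smooth family obtained by rounding those edges. As $n\to\infty$, uniformly in
$\lambda$, they converge to $S$ as measures, and smoothly away from the edges. Fix $n$ so large that $M_\lambda$ satisfies (W3) and~\eqref{bounds}, and that the tori and balls above retain their
stated properties with $K_\lambda$ in place of $N'_\lambda$. Property (W1) is clear. Property (W2) holds because the sum defining $K_\lambda$ has positive $z$-derivative for $z>0$, and negative
$\theta$-derivative for $0<\theta<\pi/g$, where $\partial_\theta|Q|>0$.

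{\bf The flows.} Lemma~\ref{torus}, applied to $A_2$, gives $T\le T_2$. Since $\Theta(p)\le F_{p,T}(M_\lambda)$, the bounds~\eqref{bounds} give (G1) and exclude singular points with $|p|\ge\ell$.
The balls of radius $\ell/2$ outlive the flow, which gives the rest of (G2).

For $\lambda=\lambda_1$, a hole stays in the convex hull of $A_1$, by Lemma~\ref{torus}. By~\eqref{near} and symmetry, no singular point is on an odd ray.

For $\lambda=\lambda_0$, use~\eqref{flat0} to apply Lemma~\ref{pop} about the point $\ee_1$, with $\eta=0$ and $\delta=600$. It shows that $K(t)$ misses $B(\ee_1,\sqrt t)$ for $t<\min\{T,4\}$.
As $0\in K(t)$, it follows that $T\le1$, and that the hole contains a disk of radius $\sqrt t$ for every $t<T$. By Lemma~\ref{necks}, no singular point is on an even ray.
\end{proof}

\begin{theorem}\label{exists}
One of the $M_\lambda$ is critical.
\end{theorem}

\begin{proof}
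Suppose not. We first show that the singular time $T(\lambda)$ is continuous. It is lower semicontinuous, by smooth dependence on initial data. Fix $\lambda$, a singular point $p\ne0$, and times
$t_i$ along which the rescaled surfaces converge to a cylinder, as in Lemma~\ref{necks}. Let $A$ be the copy of $\sqrt{T(\lambda)-t_i}\,A_0$ with center $p$ and axis parallel to that of the cylinder.
For large $i$, it satisfies hypothesis (a) or (b) of Lemma~\ref{torus} at time $t_i$, according as $p$ is on an even or an odd ray. The same torus works for all $\lambda'$ close to $\lambda$. Hence
\[
\limsup_{\lambda'\to\lambda}T(\lambda')\le t_i+\tau_0\,(T(\lambda)-t_i),
\]
where $\tau_0$ is the lifetime of $A_0$. Letting $i\to\infty$ proves continuity.

Let $\Lambda_{\rm even}$ and $\Lambda_{\rm odd}$ be the sets of $\lambda$ for which there is a singular point on an even ray and on an odd ray, respectively. They cover $[\lambda_0,\lambda_1]$ by
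Theorem~\ref{where}, they are disjoint by Lemma~\ref{necks}, and both are nonempty by Lemma~\ref{family}. They are also closed. For suppose that $\lambda_j\to\lambda$, that $p_j$ is singular for
$M_{\lambda_j}$, and that $p_j\to p$. For each $t<T(\lambda)$,
\[
1+\eps_0\le F_{p_j,T(\lambda_j)-t}(M_{\lambda_j}(t))\to F_{p,T(\lambda)-t}(M_\lambda(t)).
\]
Thus $p$ is singular for $M_\lambda$, by (F2) and (G1), and $p\ne0$ by assumption. This contradicts the connectedness of $[\lambda_0,\lambda_1]$.
\end{proof}

Let $M_g$ be a critical $g$-wheel. Theorem~\ref{main}(i) now follows from Lemma~\ref{shape} and Theorem~\ref{critical}. The entropy of $\Sigma_g$ is less than $2$ by (F1) and (G1).

\section{The Limit as $g\to\infty$}\label{limit}

\begin{theorem}\label{plane}
For each $g$, let $\Sigma_g$ be a shrinker at the origin for a critical $g$-wheel. Then $\Sigma_g$ converges to $\CC$ with multiplicity $2$, as varifolds and locally in Hausdorff distance.
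\end{theorem}

\begin{proof}
We have $F_{x,s}(\Sigma_g)<2$ for all $x$ and $s$, so the area ratios are uniformly bounded. By Allard's compactness theorem~\cite{All}, any subsequence has a further subsequence that converges to a
weak shrinker $V$. It is invariant under reflection in $\CC$ and under all rotations about the $z$-axis. It satisfies $F(V)\ge1$ and $F_{x,s}(V)\le2$.

We claim that $V$ has density at least $2$ at some point. Otherwise, by (F2), $V$ is smooth and the convergence is smooth with multiplicity one. By (F3), $V$ meets $\CC$ at a point $q$, and by symmetry its
tangent plane there is horizontal or vertical. If it is horizontal, then near $q$ the surface $\Sigma_g$ is a single graph over $\CC$, and so by symmetry it lies in $\CC$. If it is vertical, then $V$ crosses $\CC$ along
a circle about the origin, and so $\Sigma_g\cap\CC$ contains a curve that winds around the origin. Both conclusions contradict Theorem~\ref{critical}. This proves the claim.

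Let $q$ be a point of density at least $2$. Apply Huisken's formula to the flow $\sqrt{-t}\,V$, with center $(q,-1)$. The function
\[
s\mapsto F_{q,s}(\sqrt{1+s}\,V)\qquad(s>0)
\]
is nondecreasing and is at most $2$, and its limit as $s\to0$ is the density of $V$ at $q$. So it is constant. Hence $H+(x-q)^\perp/2s=0$ on $\sqrt{1+s}\,V$ for almost every $s$. Combined with the shrinker equation,
this says that
\[
x^\perp=\sqrt{1+s}\;q^\perp\quad\text{almost everywhere on $V$}.
\]
Using two values of $s$, we get $x^\perp=0$. Thus $V$ is a stationary cone. Its link is a finite geodesic network that is invariant under all rotations about the $z$-axis, so the link is the equator. Hence $V$ is a multiple
of $\CC$, and the multiplicity is $2$. Hausdorff convergence follows from the monotonicity formula, since the mean curvatures of the $\Sigma_g$ are locally uniformly bounded.
\end{proof}

\section{Fattening}\label{fat}

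The following theorem completes the proof of Theorem~\ref{main}.

\begin{theorem}
Let $M$ be a critical $g$-wheel, and let $u$ be as in {\upshape(F6)}. If $g$ is sufficiently large, then for all small $\tau>0$, the function $u(\cdot,T+\tau)$ vanishes in a neighborhood of the origin.
\end{theorem}

\begin{proof}
{\bf Step 1}: {\it $u(\cdot,T+\tau)\le0$ near the origin.}
By Theorem~\ref{plane}, if $g$ is large, then every shrinker $\Sigma$ at the origin meets $B(0,1)$, and $|z|<1$ on $\Sigma\cap\overline B(0,600)$. Since $K_\Sigma$ is the region between the two graphs that make up $\Sigma$,
it follows that
\begin{equation}\label{thin}
K_\Sigma\cap\overline B(0,600)\subset\{|z|<1\}.
\end{equation}
We claim that there is a $\delta>0$ such that $|z|\le r/100$ on $\{u(\cdot,T)\ge0\}\cap\overline B(0,\delta)$. If not, there are points $x_i\to0$ with $u(x_i,T)\ge0$ and $|z(x_i)|>|x_i|/101$. Put $\sigma_i=|x_i|/500$.
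Subsequentially, $\sigma_i^{-1}K(T-\sigma_i^2)$ converges to some $K_\Sigma$. The ball $\overline B(x_i/\sigma_i,3)$ lies in $\overline B(0,503)\cap\{|z|>1.9\}$. By~\eqref{thin}, $u(\cdot,T-\sigma_i^2)<0$ on
$\overline B(x_i,3\sigma_i)$ for large $i$. Then $u(x_i,T)<0$ by (F6), a contradiction.

Since the holes shrink to the origin, $u(0,T)=0$. So Lemma~\ref{pop} applies, with $t_0=T$ and the same $\delta$, for every $\eta>0$. It follows that $u(\cdot,T+\tau)\le0$ on $B(0,\sqrt\tau)$ for $\tau\le(\delta/300)^2$.

\smallskip
{\bf Step 2}: {\it $u(\cdot,T+\tau)\ge0$ near the origin.}
Since the holes shrink to the origin, $u(\cdot,T)\ge0$ on the disk $\{|\zeta|\le5\ell\}\subset\CC$. By (G2) and (F6), $u(\cdot,T)>0$ on the annulus $\{\ell\le|\zeta|\le5\ell\}$. Let $s=|\zeta-2\ell|$. The region
$\{\ell\le s\le3\ell\}$ lies in the disk and has the origin in its interior, and its two boundary circles lie in the annulus. On this region, put
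\[
\psi=e^{-s^2/\tau}-e^{-9\ell^2/\tau}\quad(\tau>0),\qquad \psi=0\quad(\tau=0).
\]
Choose $\tau_1\in(0,\ell^2/3)$ so small that, for $\tau\le\tau_1$, we have $|\psi_s|\le1$, and $u(\cdot,T+\tau)>0$ at all points with $s\in\{\ell,3\ell\}$ and $|z|\le\psi$.

Fix $\eta>0$. The set $\{u(\cdot,T+\tau)\le-\eta\}$ is disjoint from $\{\ell\le s\le3\ell,\ |z|\le\psi\}$ when $\tau=0$. Suppose the two sets meet at a first time $\tau\le\tau_1$. At a point of contact, $\ell<s<3\ell$ and
$|z|=\psi>0$. Applying~\eqref{visc} to $\psi-|z|$ gives
\[
\frac{s^2}{\tau^2}\,e^{-s^2/\tau}\ge\psi_\tau\ge\frac{\psi_{ss}}{1+\psi_s^2}+\frac{\psi_s}s
\ge\Bigl(\frac{2s^2}{\tau^2}-\frac3\tau\Bigr)e^{-s^2/\tau}.
\]
This is impossible, since $s^2>3\tau$. As $\eta$ is arbitrary, $u(\cdot,T+\tau)\ge0$ on $\{\ell\le s\le3\ell,\ |z|\le\psi\}$. For $0<\tau\le\tau_1$, that set is a neighborhood of the origin.
\end{proof}

\end{document}
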